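# Loop divergences in maximal supergravity with many external legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure spinor power counting makes the $L$-loop amplitudes of maximal supergravity finite for $D<2+14/L$, with no gain from additional external legs. We combine supersymmetry with the soft limits required by duality and show that, in $D=3$ and $D=4$, there is no independent counterterm with $n\geq5$ legs when $D<2+14/L+(n-4)/(2L)$. In four dimensions, all divergences at $L\geq7$ loops are therefore fixed by amplitudes with at most $4L-24$ legs. For $L\geq15$ the largest number of legs of an independent counterterm is exactly $\min(4L-28,\,2L+98)$. For $L\geq18$ every counterterm is a full superspace integral of a duality invariant integrand. At eight loops exactly four linearised invariants pass the soft test, one of them with six legs. The condition for the 4-point amplitude is unchanged.

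## 1 Introduction

It is not known at which loop order $\mathcal N=8$ supergravity first diverges. Cederwall and Karlsson [1] derived Feynman rules from the $D=11$ pure spinor action. Apart from a few cases at low order, they found that $L$-loop amplitudes are ultraviolet finite when
$$D<2+\frac{14}{L},\tag{1.1}$$
in agreement with refs. [2, 3]. The number of external legs drops out of this power counting. At four points the condition cannot be relaxed for general $D$, since the 5-loop amplitude diverges in $D=24/5$ [4]. Later pure spinor arguments for finiteness in $D=4$ [5] carry the author's caveat that certain modes were omitted, and we do not use them.

In four dimensions, the strongest statements for arbitrary multiplicity come from counterterms. Supersymmetry and $SU(8)$ allow three operators below seven loops [6, 7], and these violate $E_{7(7)}$ [8, 9]. From seven loops on there are infinite towers of supersymmetric operators. Beisert et al. [8] proved that at seven loops all those with more than four legs have non-zero soft scalar limits. This leaves $D^8R^4$, whose duality invariant completion was constructed in ref. [10]. Ref. [8] also counts the operators at eight and nine loops, up to 14 and 12 legs, and some with more than four legs do pass the soft test. To our knowledge, the test has not been carried out at all multiplicities for any $L>7$.

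One might expect an operator with vanishing soft limits to be the full superspace integral of an expression without undifferentiated scalars. That would give $n\leq4L-28$, but it is false in general. An integrand only has to be shift invariant up to total derivatives, as for a Wess–Zumino term, and $D^8R^4$ already violates the inequality. The problem is to control such terms at every loop order.

We do this here, and thereby combine supersymmetry and duality, as called for in the outlook of ref. [1]. The method is on-shell and does not use pure spinors. In $D=3$ and $D=4$ we find that there is no independent counterterm with $n\geq5$ legs when
$$D<2+\frac{14}{L}+\frac{n-4}{2L}.\tag{1.2}$$

Section 2 defines the problem in $D=4$ and solves the supersymmetry constraints. It uses the $GL(n)$ action on the legs, which was applied to operator bases by Henning and Melia [11], and with $\mathcal N=1$ supersymmetry in ref. [12]. Section 3 expresses the Wess–Zumino terms through the homology of the supertranslations. Section 4 derives the bounds, treats eight loops and $D=3$, and collects the results, which are discussed in section 5. The appendices contain three borderline cases and two explicit constructions.

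## 2 Characteristics of local counterterms

We adopt the usual premises of counterterm analyses [8, 9]. Once subdivergences and infrared singularities are removed, an $L$-loop divergence is the matrix element of a local operator with $(D-2)L+2$ derivatives. This operator respects supersymmetry, R-symmetry and continuous duality, and duality makes single soft scalar limits vanish [13, 14]. For the absence of duality anomalies in $D=4$, see ref. [15]. The premises are needed only to translate our results into statements about divergences. The results themselves are algebraic.

### 2.1 The multiplet and the soft condition

Let $H$ be the span of the monomials in the commuting spinors $\lambda_\alpha,\tilde\lambda_{\dot\alpha}$ and the anticommuting $\eta^A$, $A=1,\dots,8$, which obey
$$\#\tilde\lambda-\#\lambda+\#\eta=4.\tag{2.1}$$
These represent the linearised field strengths and their derivatives. We call $\#\lambda+\#\tilde\lambda$ the *level*. It is twice the number of derivatives.

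Level zero is the space $S=\Lambda^4\mathbb C^8$ of the 70 scalars $\varphi$. Level one consists of the $112+112$ fermion components $\chi=\tilde\lambda\eta^3$ and $\bar\chi=\lambda\eta^5$. The supertranslation algebra $\mathfrak t$ is spanned by
$$Q=\lambda\eta,\qquad \bar Q=\tilde\lambda\frac{\partial}{\partial\eta},\qquad P=\lambda\tilde\lambda .\tag{2.2}$$
The states of positive level form a submodule $H'$, and $\mathfrak t$ acts trivially on $H/H'=S$.

Local $n$-point superamplitudes are elements of $\mathrm{Sym}^nH$ modulo the image of $P$. Symmetric and exterior powers are understood in the graded sense. The supercharges anticommute on this quotient, and we write $Q^{32}$ for the product of all of them. This is the full superspace integral. The soft limit in leg $i$ is the restriction to $\lambda_i=\tilde\lambda_i=0$.

For $n\geq4$, let $\mathcal C_{n,L}$ be the space of local $n$-point superamplitudes of level $4L+4$ that are invariant under the Lorentz group, $SU(8)$ and supersymmetry, and have vanishing soft limits. We call its elements *independent counterterms*.

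If two counterterms have the same matrix elements with fewer than $n$ legs, the difference of their $n$-point matrix elements has no poles and lies in $\mathcal C_{n,L}$. So when $\mathcal C_{n,L}=0$, the $n$-point divergence is determined by those with fewer legs, and vanishes if they do. We denote by $N(L)$ the largest $n$ with $\mathcal C_{n,L}\neq0$.

### 2.2 The solution to the supersymmetry constraints

Drop eq. (2.1) and Bose symmetry for the moment. The operators
$$E_{ij}=\tilde\lambda_i\cdot\frac{\partial}{\partial\tilde\lambda_j}+\eta_i\cdot\frac{\partial}{\partial\eta_j}-\lambda_j\cdot\frac{\partial}{\partial\lambda_i}-4\delta_{ij}\tag{2.3}$$
generate a group $GL(n)$ which commutes with $\mathfrak t$. Physical amplitudes are the vectors of weight zero that are invariant under permutation matrices.

The parts of the variety $P=0$ where the matrix $\lambda$ has rank $2,1,0$ have dimensions $4n-4$, $3n-1$, $2n$. For $n\geq4$ the variety is therefore an irreducible complete intersection. It is generically smooth, hence reduced, so amplitudes may be treated as functions on it.

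The variety contains a dense $GL(n)$ orbit. As its base point $z_0$ we take the configuration where $\tilde\lambda_1,\tilde\lambda_2$ and $\lambda_{n-1},\lambda_n$ are bases and all other spinors vanish. At $z_0$, the solutions of $Q=\bar Q=0$ are
$$\eta_{n-1}^8\,\eta_n^8\,f(\eta_3,\dots,\eta_{n-2}).\tag{2.4}$$

Consider Lorentz invariant solutions with $2p+16$ spinors $\tilde\lambda$, $2q+16$ spinors $\lambda$, and $GL(8)$ highest weight $\mu$. They give sections of a homogeneous bundle over the flag manifold $Fl(2,n-2;n)$, with fibre contained in (2.4). By the skew Cauchy formula, $2\leq\mu_A\leq n-2$, and the fibre is the irreducible $GL(n-4)$ module with the transposed diagram of $\mu-2$. The Borel–Weil theorem then says that the space of solutions is either zero or the irreducible module with highest weight
$$\Lambda=(p+4,\,p+4,\,\Lambda_3,\dots,\Lambda_{n-2},\,-q-4,\,-q-4),\qquad \Lambda_i=\#\{A:\mu_A\geq i\}-4.\tag{2.5}$$
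It is zero unless this sequence is non-increasing.

For a singlet, $\mu=(\kappa^8)$ with $2\leq\kappa\leq n-2$, and the middle entries of $\Lambda$ are $(4^{\kappa-2},(-4)^{n-\kappa-2})$. Eq. (2.1) and the level give
$$\kappa=\frac n2+\frac{q-p}{4},\qquad p+q=2k,\qquad k\equiv L-7 .\tag{2.6}$$

Let $n\geq5$. Then $\kappa>2$ requires $p\geq0$, and $\kappa<n-2$ requires $q\geq0$. If $\kappa=2$, eq. (2.6) gives $p=q+2(n-4)$, and similarly for $\kappa=n-2$. So $p,q\geq0$ in all cases, which is the helicity bound of refs. [6, 7]. For $n=4$ we have $p=q=k$. From now on we assume
$$n\geq5,\ k\geq0,\qquad\text{or}\qquad n=4,\ k\geq1.\tag{2.7}$$

The solution $Q^{32}\big([12]^p\langle n-1,n\rangle^q\,\eta_1^8\cdots\eta_\kappa^8\big)$ is non-zero at $z_0$. By irreducibility, every singlet solution is in the image of $Q^{32}$. Projecting on weight zero and symmetrising, we see that every physical singlet is $Q^{32}K$, where $K\in\mathrm{Sym}^nH$ is a singlet of level
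$$\ell=4k.\tag{2.8}$$

A soft limit is an $(n-1)$-point solution with $\mu=(\kappa^4,(\kappa-1)^4)$. It therefore vanishes identically for $\kappa=2$ and $\kappa=n-2$. Otherwise the soft map is non-zero, since leg 3 is soft at $z_0$ and the fibre contains vectors of degree four in $\eta_3$. In that case it is the projection on a single $GL(n-1)$ component, obtained from $\Lambda$ by replacing the adjacent entries $4,-4$ by $0$.

## 3 Homology of the supertranslations

The integrand $K$ is defined modulo total derivatives, so it is an element of $H_0(\mathfrak t,\mathrm{Sym}^nH)$. We need to know when its undifferentiated scalars can be removed by partial integration. This depends on the higher homology, which we constrain with the superconformal symmetry of the free multiplet.

### 3.1 The central character

The bilinears in the variables and their derivatives that preserve eq. (2.1) generate $\mathfrak g=\mathfrak{gl}(4|8)$, the complexification of $\mathfrak u(2,2|8)$ [16]. It decomposes as
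$$\mathfrak g=\mathfrak t^-\oplus\mathfrak l\oplus\mathfrak t,\qquad \mathfrak l=\mathfrak{gl}(2)\oplus\mathfrak{gl}(8)\oplus\mathfrak{gl}(2).$$
The module $\mathrm{Sym}^mH$ is unitary. It is a direct sum of irreducible modules $M$, each generated by a primary $\mathfrak l$-module that is annihilated by $\mathfrak t^-$.

We label an irreducible $\mathfrak l$-module in the chain space $\Lambda^r\mathfrak t\otimes M$ by its *type* $(q_1,q_2|\mu|p_1,p_2)$. Here $(q_1,q_2)$ and $(p_1,p_2)$ are the Young diagrams formed by all $\lambda$'s and all $\tilde\lambda$'s, including those in $\Lambda^r\mathfrak t$. The highest weight is $(-m-q_2,-m-q_1|\mu|p_1,p_2)$. Up to a common sign and shift, its $\rho$-shifted coordinates form the sets
$$B=\{m+q_1-1,\ m+q_2-2,\ -p_2-7,\ -p_1-8\},\qquad F=\{\mu_A-A\}_{A=1}^{8}.\tag{3.1}$$
For each $d\geq1$, the centre of $U(\mathfrak g)$ contains an element with eigenvalue $\sum_Bb^d-\sum_Ff^d$ on the corresponding highest weight module [17].

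The Casselman–Osborne argument [18] transfers these eigenvalues to homology. Write a central element as $z=\gamma(z)+z'$, with $\gamma(z)$ central in $U(\mathfrak l)$ and $z'\in\mathfrak t\,U(\mathfrak g)\,\mathfrak t^-$. Both $z$ and $\gamma(z)$ act naturally on the $\mathfrak t$-homology of $\mathfrak g$-modules, and they agree on $H_0$. Since $U(\mathfrak g)$ is free over $U(\mathfrak t)$, dimension shifting shows that they agree on every $H_r$.

Let primes refer to the primary of $M$. Equality of all the power sums means that every type in $H_r(\mathfrak t,M)$ obeys the identity of multisets
$$B\sqcup F'=B'\sqcup F.\tag{3.2}$$
Let $e$ and $\tilde e$ be the numbers of $\lambda$'s and $\tilde\lambda$'s in excess of those in the primary. Each generator of $\mathfrak t$ carries at least one spinor, so
$$r\leq e+\tilde e.\tag{3.3}$$

If $B'\cap F'=\emptyset$, eq. (3.2) forces $B=B'$, and hence $r=0$. A graded module that is bounded below and has $H_1=0$ is free. Thus $M$ is then free over $U(\mathfrak t)$, and $Q^{32}$ is injective on $H_0(\mathfrak t,M)$.

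### 3.2 Lorentz scalars in homology

The variables $(\eta,\tilde\lambda)$ carry polynomial representations of $\mathfrak{gl}(8|2)$. So do $(\partial/\partial\eta,\lambda)$, after exchanging particles and holes. The hook condition on polynomial highest weights [17] states that
$$\#\{a:p'_a\neq0\}\leq\mu'_8,\qquad \#\{a:q'_a\neq0\}\leq m-\mu'_1.\tag{3.4}$$

It follows that an element of $F'$ outside the interval $I=[-6,\,m-3]$ belongs to $B'$. Indeed, $F'\subset[-8,m-1]$. If $m-1\in F'$, then $\mu'_1=m$ and $q'_1=0$. If $m-2\in F'$, then $\mu_1'\geq m-1$ and $q'_2=0$. The lower end is treated in the same way.

The same property holds for $F$ and $B$. Suppose that $f\in F$ lies neither in $I$ nor in $B$. By eq. (3.2) it lies in $F'$, and so in $B'$. It then occurs twice on the right of eq. (3.2) and once on the left, which is impossible.

Now take a Lorentz scalar type $(q,q|\mu|p,p)$. Let $u$ and $\tilde u$ be the numbers of elements of $F$ above and below $I$. Those above must be among $m+q-1$ and $m+q-2$. Whichever of these two is not in $F$ lies in $B'$.

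For $u=0$ this gives $q'_1=q'_2=q$. For $u=1$, write the element of $F$ as $m+q-2+\epsilon$, with $\epsilon\in\{0,1\}$. Then $m+q-1-\epsilon\in B'$, so $q'_1\geq q-\epsilon$. Together with the conjugate statements, we obtain
$$\begin{array}{lll}
u=0:& e=0,&\mu_1\leq m-2,\\
u=1:& e\leq q+\epsilon,&\mu_1=m+q-1+\epsilon,\quad\mu_2\leq m-1,\\
u=2:& e\leq2q,&\mu_1=\mu_2=m+q,\\[4pt]
\tilde u=0:&\tilde e=0,&\mu_8\geq2,\\
\tilde u=1:&\tilde e\leq p+\tilde\epsilon,&\mu_8=1-p-\tilde\epsilon,\quad\mu_7\geq1,\\
\tilde u=2:&\tilde e\leq2p,&\mu_7=\mu_8=-p.
\end{array}\tag{3.5}$$
In every case $e\leq2q$ and $\tilde e\leq2p$.

### 3.3 The removal of undifferentiated scalars

Fix $n,p,q,\kappa$ as in section 2.2. Write $h_r(M)$ for the part of $H_r(\mathfrak t,M)$ of type $(q,q|\kappa^8|p,p)$, and define
$$C^j=\mathrm{Sym}^{n-j}H\otimes\Lambda^jS .$$
The de Rham differential in the undifferentiated scalars commutes with $\mathfrak t$, since $H\to S$ is a map of modules. By the Poincaré lemma, it gives an exact sequence
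$$0\to\mathrm{Sym}^nH'\to C^0\to C^1\to\dots\to C^n\to0 .\tag{3.6}$$
The map $C^0\to C^1$ is the soft limit of the integrand.

The operator $Q^{32}$ is injective on $h_0(C^0)$. There $m=n$ and $F'=\{\kappa-1,\dots,\kappa-8\}\subset I$, so $F'$ is disjoint from $B'$.

It is also injective on $h_0(C^1)$. There $m=n-1$ and $\mu'=(\kappa^4,(\kappa-1)^4)$. An overlap of $B'$ and $F'$ requires $\kappa-1\geq n+q-3$ or $\kappa-9\leq-p-7$. This means $(\kappa,q)=(n-2,0)$ or $(\kappa,p)=(2,0)$. By eq. (2.6), either gives $n=4$ and $k=0$. This is $D^8R^4$, which was excluded in (2.7).

The soft limit commutes with $Q^{32}$. The part of $\mathcal C_{n,L}$ with given $p,q$ is therefore isomorphic to
$$\ker\big(h_0(C^0)\to h_0(C^1)\big).\tag{3.7}$$

Let $Z^j$ be the kernel of $C^j\to C^{j+1}$, so that $Z^0=\mathrm{Sym}^nH'$. The sequences $0\to Z^j\to C^j\to Z^{j+1}\to0$ give exact sequences
$$h_{r+1}(Z^{j+1})\to h_r(Z^j)\to h_r(C^j)\to h_r(Z^{j+1}).$$
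The map from $h_0(Z^0)$ to (3.7) is thus injective if $h_1(Z^1)=0$, and surjective if $h_1(Z^2)=0$. By iteration, the first holds if $h_j(C^j)=0$ for all $j\geq1$, and the second if $h_{j-1}(C^j)=0$ for all $j\geq2$.

We call a non-zero $h_r(C^j)$ with $r\geq1$ and $j\in\{r,r+1\}$ an *obstruction*. When there is none for any $p,q$, we have an isomorphism
$$Q^{32}:\quad \bigoplus_{p+q=2k}h_0(\mathrm{Sym}^nH')\ \xrightarrow{\ \sim\ }\ \mathcal C_{n,L}.\tag{3.8}$$
The left hand side vanishes for $n>\ell$, since every field in $H'$ has positive level.

## 4 Ultraviolet behaviour at higher multiplicity

According to eq. (3.5), homology of high degree carries a large $SU(8)$ weight. In an obstruction, this weight must be cancelled by $\Lambda^jS$, where no scalar can be used twice. This leaves only finitely many cases.

### 4.1 The possible obstructions

An obstruction contains a type $(q,q|\mu|p,p)$ in $H_r(\mathfrak t,\mathrm{Sym}^mH)$, with $m=n-j$, such that $\kappa-\mu$ is a lowest weight in $\Lambda^jS$. In particular $\mu_A\leq\kappa$. By eq. (2.6), the vector
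$$x_A=\mu_A-\kappa+\frac j2=\mu_A-\frac m2-\frac{q-p}{4}\tag{4.1}$$
is a sum of $j$ distinct vectors, each with four entries $+\frac12$ and four entries $-\frac12$. Hence $\sum_A\mu_A=4m+2q-2p$, and
$$\begin{gathered}
x_1\leq \tfrac j2,\qquad x_1+x_2\leq\min(j,15),\qquad x_1-x_8\leq\min(j,20),\\
x_1+x_2-x_8\leq\tfrac j2+10,\qquad x_1+x_2-x_7-x_8\leq\min(j+6,28).
\end{gathered}\tag{4.2}$$

These inequalities follow by counting among the 70 vectors. The combinations $x_1+x_2$ and $x_1-x_8$ equal 1 on 15 and 20 vectors respectively, and are otherwise non-positive. The combination $x_1+x_2-x_8$ equals $\frac32$ on ten vectors and is otherwise at most $\frac12$. The last one equals 2 on six vectors and 1 on sixteen, and is otherwise non-positive.

From eq. (3.3) we also have
$$j\leq e+\tilde e+1\leq\ell+1,\tag{4.3}$$
and $r\geq1$ implies $k\geq1$. By conjugation we may assume $u\geq\tilde u$, so that $u\geq1$. There are five cases for $(u,\tilde u)$.

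**Case $(1,0)$.** Here $2\leq\mu_8\leq\mu_2\leq m-1$, so $m\geq3$. The bound on $x_1$ reads
$$\frac m2+\frac{3q+p}{4}-1+\epsilon\leq\frac{q+\epsilon+1}{2},$$
that is, $m+k+\epsilon\leq3$. This is impossible.

**Case $(2,0)$.** The sum $\mu_3+\dots+\mu_8=2m-2p$ is at least 12, so $m\geq6$. The inequality $x_1+x_2=m+\frac12(3q+p)\leq2q+1$ then gives $q\geq10$. This contradicts $x_1+x_2\leq15$.

**Case $(1,1)$.** Here $1\leq\mu_7\leq\mu_2\leq m-1$, so $m\geq2$. Moreover,
$$x_1-x_8=m+2k-2+\epsilon+\tilde\epsilon,\qquad j\leq2k+\epsilon+\tilde\epsilon+1 .$$
It follows that $m\leq3$, $k\leq10$ and $n\leq2k+6$.

**Case $(2,1)$.** The sum $\mu_3+\dots+\mu_7=2m-p-1+\tilde\epsilon$ is at least 5, so $m\geq3$. With $j\leq2q+p+\tilde\epsilon+1$, the inequalities $x_1+x_2\leq j$ and $x_1+x_2-x_8\leq\frac j2+10$ give
$$m\leq k+1+\tilde\epsilon,\qquad 3(m+k)+\tilde\epsilon\leq23.\tag{4.4}$$
Thus $m+k\leq7$, and therefore $m\leq4$ and $k\leq4$.

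**Case $(2,2)$.** The last inequality in (4.2) gives $2m+\ell\leq\min(\ell+7,28)$. Thus $m\leq3$ and $k\leq7$.

Since $n=m+j\leq m+\ell+1$, we find $n\leq\ell+4$, except possibly in case $(2,1)$ with $m=4$ and $j=\ell+1$. That possibility is excluded in appendix A. Eq. (3.8) now gives
$$\mathcal C_{n,L}=0\qquad\text{for}\quad n\geq5,\quad n>4L-24.\tag{4.5}$$
For $L<7$ this already follows from $p,q\geq0$.

### 4.2 The largest number of legs

For $k\geq8$ only case $(1,1)$ remains, so eq. (3.8) holds whenever $n>2k+6$. The 224 components of level one anticommute. The level of an element of $\mathrm{Sym}^nH'$ is therefore at least $\max(n,\,2n-224)$, and
$$N(L)\leq\min(4k,\ 2k+112),\qquad k\geq8 .\tag{4.6}$$

Equality holds. An element of the lowest level in $\mathrm{Sym}^nH'$ cannot be a total derivative within that module, so it is enough to exhibit a singlet there. For $k\leq56$, the Lorentz scalars in $\Lambda^{2k}\chi$ form the non-zero Schur module of the $\mathbf{56}$ with diagram $(2^k)$. Those in $\Lambda^{2k}\bar\chi$ form its dual, and the pairing is a singlet with $4k$ fields. For $k>56$ we take
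$$K=\chi^{112}\,\bar\chi^{112}\,(\partial\varphi\cdot\partial\varphi)^{k-56}.\tag{4.7}$$
For $1\leq k\leq7$, where obstructions may occur, appendix C shows that $4k$ legs are still attained.

For $k\geq11$ there is no obstruction at all, and eq. (3.8) classifies the independent counterterms at every multiplicity. The fields in $H'$ are $\chi$, $\bar\chi$ and their superspace derivatives. They have $E_{7(7)}$ invariant counterparts in curved on-shell superspace, so each $K$ defines a non-linear invariant $\int d^4x\,d^{32}\theta\,E\,K$ as in refs. [19, 20].

Given any counterterm with $L\geq18$, we can therefore subtract such an integral to remove its first non-zero matrix element, and then repeat. The process ends by eq. (4.6). The counterterm thus has the same matrix elements as a full superspace integral of a duality invariant integrand.

### 4.3 Eight loops

For $k=1$, eq. (4.5) leaves $4\leq n\leq8$. Before soft limits are imposed, table I of ref. [8] gives one singlet at four points, one MHV singlet at five points, and three singlets at six points.

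The 4-point invariant $D^{10}R^4$ has vanishing soft limits, since its Mandelstam factor vanishes on 3-point kinematics. The same holds for the 5-point invariant $D^8R^5$ and its conjugate, which have $\kappa=2$ and $\kappa=n-2$. Appendix B shows that exactly one combination of the 6-point singlets has vanishing soft limits. Appendix A excludes $n=7$.

For $n=8$ we have $p=q=1$ and $\Lambda=(5,5,4,4,-4,-4,-5,-5)$. The Casimir $\sum E_{ij}E_{ji}$ has the eigenvalue
$$\sum_s\Lambda_s(\Lambda_s+9-2s)=316.$$
Let $C_{(i)}$ be the Casimir of the $GL(7)$ that omits leg $i$. On weight zero only the terms with unequal indices contribute, and each of them occurs in six of the $C_{(i)}$. In a symmetric vector of weight zero, each $C_{(i)}$ thus has expectation value $\frac68\cdot316=237$, with respect to the $U(8)$ invariant scalar product.

The $GL(7)$ components with $E_{ii}=0$ are
$$(5,\,5-a,\,4,\,a-b,\,-4,\,-5+b,\,-5),\qquad a,b\in\{0,1\}.$$
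Their Casimirs are $248$, $236$ and $222$ for $a+b=0,1,2$. The soft condition removes the component $a=b=0$, and the expectation value is then at most 236. Hence $\mathcal C_{8,8}=0$. Altogether,
$$\dim\mathcal C_{n,8}=1,\ 2,\ 1\quad\text{for}\quad n=4,\ 5,\ 6,\qquad\mathcal C_{n,8}=0\quad\text{for}\quad n\geq7.\tag{4.8}$$

### 4.4 Three dimensions

In $D=3$ the multiplet $H$ consists of the even polynomials in one spinor $\lambda$ with values in $S=\mathbf{128}$, and the odd ones with values in $\mathbf{128}'$. The supercharges are $Q^I=\lambda\gamma^I$, $I=1,\dots,16$. We define $\mathcal C_{n,L}$ as before, with R-symmetry $Spin(16)$ and level $2L+4=32+\ell$, so that
$$\ell\equiv2q=2L-28 .$$
The element $-1\in Spin(16)$ forces $n$ to be even, and we take $n\geq6$.

The legs are now rotated by $Spin(n)$. The variety $P=0$ consists of the pairs of vectors spanning a null subspace of $\mathbb C^n$. Its rank two part is one orbit of dimension $2n-3$, and the rest has dimension $n$, so it is again irreducible and reduced.

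At a base point, the supercharges are the 32 Clifford lowering operators of the first two planes. Their kernel has weight $(-8,-8)$ in these planes. Its $Spin(16)$ singlets form the two $Spin(n-4)$ modules $(8,\dots,8,\pm8)$, by Howe duality for the Clifford module. Including the $q+16$ spinor brackets, the Borel–Weil theorem gives
$$\Lambda=(q+8,\,q+8,\,8,\dots,8,\pm8),\qquad q\geq0 .\tag{4.9}$$
A singlet of weight $(8,8)$ in the first two planes, multiplied by $q$ brackets that do not vanish at the base point, has a non-zero image under $Q^{32}$ there. So every invariant is again $Q^{32}K$, with $K$ of level $\ell$.

The superconformal algebra is $\mathfrak{osp}(16|4)$, with $\mathfrak l=\mathfrak{gl}(2)\oplus\mathfrak{so}(16)$. Its centre provides the even power sums [17], so eq. (3.2) holds with
$$B=\{\tfrac m2+q_1+7,\ \tfrac m2+q_2+6\},\qquad F=\{|\mu_A+8-A|\}_{A=1}^8.\tag{4.10}$$
For the primaries in $h_0(C^0)$ and $h_0(C^1)$, the elements of $F'$ are at most $\frac{15}2$ and those of $B'$ at least $\frac{17}2$. Section 3.3 therefore applies.

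In an obstruction, $\mu$ is a sum of $j$ distinct weights of $S$. Hence $\mu_1\leq\frac j2$ and $\mu_1+\mu_2\leq\min(j,32)$. At least one element of $B$ is missing from $B'$, and each missing element lies in $F$.

- If one is missing, then $\mu_1\geq\frac m2+q-1+\epsilon$ and $j\leq q+\epsilon+1$, as in section 3.2. This gives $m+q+\epsilon\leq3$ and $n\leq4$, contrary to assumption.
- If both are missing, then $\mu_1+\mu_2\geq m+\ell$ and $j\leq\ell+1$. This gives $m\leq1$, $n\leq\ell+2$ and $\ell\leq32$.

We conclude that in three dimensions
$$\mathcal C_{n,L}=0\qquad\text{for}\quad n\geq5,\quad n>2L-26.\tag{4.11}$$
For $L\geq31$ there is no obstruction, and the bound becomes $n\leq2L-28$.

### 4.5 The conditions for finiteness

Eqs. (4.5) and (4.11) establish eq. (1.2) for $D=4$ and $D=3$. In four dimensions, the largest number of legs of an independent counterterm is
$$\begin{array}{ll}
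L=7:& N=4,\\
L=8:& N=6,\\
9\leq L\leq14:\quad& 4L-28\leq N\leq4L-24,\\
15\leq L\leq63:& N=4L-28,\\
L\geq63:& N=2L+98.
\end{array}\tag{4.12}$$
The first line is the result of ref. [8]. Under the premises of section 2, if the $L$-loop amplitudes with at most $N(L)$ legs have no overall divergence, then no $L$-loop amplitude has one.

## 5 Conclusions and outlook

The number of legs plays no role in the power counting of ref. [1], but it does once duality is imposed. In $D=3$ and $D=4$, each leg beyond the fourth adds $1/(2L)$ to the bound for an independent divergence. In four dimensions, the finiteness of the whole S-matrix at a given loop order is reduced to an explicit finite list of amplitudes. The full superspace integrals of refs. [19, 20] are the only counterterms from 18 loops on.

We have not improved the condition for the 4-point amplitude, and the coefficient of $D^8R^4$ at seven loops is left undetermined. A 4-point divergence would induce divergences with more legs, and eq. (1.2) does not exclude those. The argument also does not cover $D\geq5$, where the free multiplet has no superconformal symmetry.

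Two questions remain in $D=4$. The exact value of $N(L)$ for $9\leq L\leq14$ is a finite calculation. It is also not settled here whether the 5- and 6-point invariants at eight loops have non-linear duality invariant completions. If they do not, the 4-point amplitude decides finiteness at eight loops as well.

## A Three borderline cases

Consider an obstruction with $r=\ell$ and $u=2$. Its chains consist of $2q$ generators $Q$, $2p$ generators $\bar Q$ and $m$ undifferentiated scalars. The Lorentz scalars among them form the $GL(8)$ module
$$(q,q,0^6)\otimes(0^6,-p,-p)\otimes\mathrm{Sym}^mS .$$
The entries $\mu_1=\mu_2=m+q$ are as large as possible. Hence $\bar\mu=(\mu_3,\dots,\mu_8)$ is a $GL(6)$ highest weight in
$$(0^4,-p,-p)\otimes\mathrm{Sym}^m(\Lambda^2\mathbb C^6).\tag{A.1}$$
The highest weights of the second factor are $(a,a,b,b,c,c)$, with $a\geq b\geq c\geq0$ and $a+b+c=m$ [21].

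If also $\mu_1=\mu_2=\kappa$, none of the $j$ scalars in $\Lambda^jS$ carries the index 1 or 2. Taking complements among the other six indices, we find that
$$\bar\mu+(j-\kappa)(1^6)\quad\text{is a highest weight in}\quad\Lambda^j(\Lambda^2\mathbb C^6).\tag{A.2}$$
The decompositions we need are [21]
$$\Lambda^5(\Lambda^2\mathbb C^6)=(5,1^5)\oplus(4,2,2,1,1,0)\oplus(3,3,2,2,0,0),\qquad\Lambda^{13}(\Lambda^2\mathbb C^6)=(5,5,5,4,4,3).\tag{A.3}$$

The case left over in section 4.1 has $(u,\tilde u)=(2,1)$, $m=4$, $r=\ell$ and $n=\ell+5$. Eq. (4.4) gives $k\in\{2,3\}$. From $r=\ell$ we get $2p=\tilde e\leq p+\tilde\epsilon$, so $p\leq\tilde\epsilon$. Integrality of $\kappa$ leaves two possibilities.

*First, $(p,q,n)=(1,3,13)$.* Here $\tilde\epsilon=1$, so $\mu_8=-1$. In (A.1) this requires $c=0$, and then $\mu_7\leq0$. This contradicts $\mu_7\geq1$.

*Second, $(p,q,n)=(0,6,17)$.* Here $j=13$ and $\mu_1=\mu_2=\kappa=10$. Eq. (A.1) requires $\mu_5=\mu_6$, while (A.2) and (A.3) give $\mu_5=\mu_6+1$.

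*Third, $n=7$ at eight loops.* Up to conjugation, $(p,q)=(0,2)$ and $\kappa=4$. Then $\tilde e=0$, so $u\geq1$. If $u=1$, the inequalities $m+1+\epsilon=\mu_1\leq4$ and $j\leq3+\epsilon$ give $n\leq6$. If $u=2$, then $m\leq2$ and $j\leq5$, so $m=2$, $j=5$, $r=\ell$ and $\mu_1=\mu_2=\kappa$. By (A.1), the weight in (A.2) is $(3,3,1,1,1,1)$ or $(2,2,2,2,1,1)$. Neither appears in (A.3), so $\mathcal C_{7,8}=0$.

## B The 6-point invariant at eight loops

Here $\Lambda=(5,5,4,-4,-5,-5)$. Multiplying by $\det^5$ gives $(10,10,9,1,0,0)$, which by the Borel–Weil theorem is $H^0(Gr(3,6),\Omega^1(10))$. Describe the Grassmannian by six vectors $v_i\in\mathbb C^3$. The physical amplitudes then correspond to the twisted 1-forms that have degree five in each $v_i$ and are alternating under permutations.

Let $\iota_i$ be contraction with $v_i\cdot\partial/\partial v_i$. It commutes with the $GL(5)$ that omits leg $i$, and maps to $H^0(Gr(3,6),\mathcal O(10))=(10,10,10,0,0,0)$. The part of this target of degree five in $v_i$ is the single module $(10,10,5,0,0)$. After removing $\det^5$, this is the soft component $(5,5,0,-5,-5)$ of section 2.2. The branching is multiplicity free, and we see below that $\iota_i\neq0$ in this degree. So $\iota_i$ and the soft limit have the same kernel.

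Let $w$ be the determinant of the $6\times6$ matrix with rows $(v_i^av_i^b)_{a\leq b}$. It is alternating and has degree two in each $v_i$. Let $c$ be the full polarisation of Aronhold's degree six invariant of ternary cubics, evaluated on $v_1^3,\dots,v_6^3$. It is symmetric and has degree three in each $v_i$, and it is non-zero because cubes span the cubics. Both are $SL(3)$ invariant. The form
$$\omega=2w\,dc-3c\,dw\tag{B.1}$$
is alternating and has degree five in each $v_i$. It obeys $\iota_i\omega=6wc-6cw=0$, so it is also horizontal and descends to the Grassmannian. It is non-zero, since $c^2/w^3$ changes sign under a transposition and cannot be constant. Thus $\omega$ gives a non-zero element of $\mathcal C_{6,8}$.

To prove uniqueness, let $\Delta_J$ be the twenty minors and put $y_J=\mathrm{sgn}(J,J^c)\,\Delta_J\Delta_{J^c}=-y_{J^c}$. For odd $a$, the form
$$\omega_a=\sum_Jy_J^a\,\frac{d\Delta_J}{\Delta_J}$$
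is regular, horizontal and alternating. It satisfies $\iota_6\omega_a=\sigma_a$, where $\sigma_a=\sum_{J\ni6}y_J^a$. The sum $\sigma_2$ is symmetric. So $\omega_5$ and $\sigma_2\omega_3$ are physical amplitudes, with contractions $\sigma_5$ and $\sigma_2\sigma_3$.

The $y_{ab6}$ take all values allowed by the linear relations $\sum_by_{ab6}=0$ [22]. Two choices are enough:

- For $y_{126}=3$, $y_{1b6}=y_{2b6}=-1$ and $y_{bc6}=1$, with $b,c\in\{3,4,5\}$, the ratio $\sigma_5/(\sigma_2\sigma_3)$ is $\frac59$.
- For $y_{a56}=0$, $y_{126}=y_{346}=2$ and the other four equal to $-1$, it is $\frac5{12}$.

The soft map therefore has rank at least two on the three singlets counted in ref. [8], and its kernel is spanned by $\omega$. This kernel is not forced by the counting there, in which three singlets face three possible soft limits.

## C Invariants with $4L-28$ legs for $8\leq L\leq14$

For a Lorentz scalar $K\in\mathrm{Sym}^4H$ of level four, define $f(K)$ by
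$$Q^{32}K=f(K)\,(s_{12}^5+s_{13}^5+s_{14}^5)\,\mathcal A_{R^4},$$
where $\mathcal A_{R^4}$ is the superamplitude of $R^4$. Extend $f$ by zero to other levels and Lorentz representations. It is an invariant functional that vanishes on total derivatives. The same is true of the restriction of $f^{\otimes k}$ to $\mathrm{Sym}^{4k}H$. By eq. (3.7), it suffices to show that this restriction is non-zero on a product of $4k$ fermions.

Let $a,b$ be triples of $SU(8)$ indices with $z$ indices in common. Place the fields of $(\chi^a\chi^b)(\bar\chi_a\bar\chi_b)$, with no sum, on legs $1,2,3,4$. Under $Q^{32}$, each index contributes the bracket $[ij]$ of the two legs that carry it. The result is proportional to
$$s_{12}^{\,z+2}\,(-s_{14})^{3-z}\,\mathcal A_{R^4},\tag{C.1}$$
with a constant independent of $a$ and $b$. The relative signs follow from forward kinematics, $p_3=-p_1$ and $p_4=-p_2$. There the unique supersymmetric covector is a product of $SU(8)$ invariant pairings of legs $1,3$ and legs $2,4$, so its value does not depend on $a$ and $b$.

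Averaging over permutations turns $s_{12}^5$ and $s_{12}^3s_{14}^2$ into $\frac13$ and $\frac1{30}$ times $s_{12}^5+s_{13}^5+s_{14}^5$. The values of $f$ for $z=3$ and $z=1$ thus have a positive ratio.

Now restrict to the seven triples that form the lines of a Fano plane. Distinct lines have $z=1$, and a pair of lines is determined by its total weight. In terms of dual Grassmann variables $\psi,\bar\psi$, and up to an overall constant,
$$f=\sum_{a\leq b}c_{ab}\,(\psi_a\psi_b)(\bar\psi^a\bar\psi^b),\qquad c_{ab}>0 .\tag{C.2}$$
In $f^k$, each monomial in $\psi$ multiplies the identical monomial in $\bar\psi$. For $k\leq7$, the coefficient of $\prod_{a=1}^k(\psi_a\psi_a)(\bar\psi^a\bar\psi^a)$ is therefore a sum of squares with positive weights, and the diagonal term is non-zero. Hence $\mathcal C_{4k,\,k+7}\neq0$ for $1\leq k\leq7$.
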